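\documentclass[11pt]{article}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\newcommand*{\id}{\mathrm{id}}

\title{A short proof of normality for Cayley graphs generated by transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gijswijt and de Meijer proved that the Cayley graph of $S_n$, $n\geq 5$, with respect to a generating set of transpositions is normal unless the set contains every transposition. We give a short, self-contained proof of this theorem. It shows directly that an automorphism permutes the edge labels in the same way at every vertex, and it needs neither Whitney's theorem on line graphs nor a classification of $6$-cycles. The argument works for all $n$, provided that the transposition graph is not complete and not a $4$-cycle.
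\end{abstract}

\section{Introduction}
Let $H$ be a finite group, generated by an inverse-closed set $T$ that does not contain the identity. The \emph{Cayley graph} $\Cay(H,T)$ has vertex set $H$ and an edge $\{h,th\}$ for each $h\in H$ and $t\in T$. It has two evident groups of automorphisms: the group $R(H)$ of right translations $\rho_g\colon h\mapsto hg$, and the group $\Aut(H,T)$ of automorphisms of $H$ that map $T$ onto itself. These intersect trivially, and $\alpha\rho_g\alpha^{-1}=\rho_{\alpha(g)}$ for $\alpha\in\Aut(H,T)$. So
\[
R(H)\rtimes\Aut(H,T)\leq \Aut(\Cay(H,T)).
\]
The Cayley graph is \emph{normal} if $R(H)$ is normal in its automorphism group, which happens exactly when equality holds above~\cite{Godsil,Xu}.

This note concerns $H=S_n$ and generating sets $T$ that consist of transpositions. Reading $(i\,j)$ as the edge $\{i,j\}$ turns $T$ into the edge set of a connected graph $G(T)$ on $\{1,\ldots,n\}$, the \emph{transposition graph}.

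Normality of $\Cay(S_n,T)$ was established by Godsil and Royle~\cite{GR} when $G(T)$ is an asymmetric tree, by Feng~\cite{Feng} for all trees, and by Ganesan~\cite{Gan13} for girth at least five. Ganesan also showed that normality fails for the $4$-cycle~\cite{Gan13} and for $K_n$ with $n\geq 3$~\cite{Gan15}, and he conjectured that it fails for no other graph~\cite{Gan17}. The conjecture was settled by Gijswijt and de Meijer~\cite{GdM}, whose main theorem is the case $n\geq 5$ of the following statement.

\begin{theorem}\label{Thm:Main}
Let $T$ be a set of transpositions generating $S_n$. If $G(T)$ is neither a complete graph nor a $4$-cycle, then $\Aut(\Cay(S_n,T))=R(S_n)\rtimes\Aut(S_n,T)$. In particular, $\Cay(S_n,T)$ is normal.
\end{theorem}

By~\cite{Gan16}, a normal Cayley graph of $S_n$, $n\geq3$, generated by a set $T$ of transpositions has automorphism group isomorphic to $S_n\times\Aut(G(T))$. As in~\cite{GdM}, the theorem therefore determines the group.

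\begin{corollary}
Under the hypotheses of Theorem~\ref{Thm:Main}, $\Aut(\Cay(S_n,T))\cong S_n\times\Aut(G(T))$.
\end{corollary}

The proof in~\cite{GdM} is the only one we know of. It rests on Whitney's theorem on line graphs~\cite{Whitney}, a normality criterion from~\cite{Gan15}, a list of eight families of $6$-cycles, and a case analysis of the components left when two adjacent vertices are deleted from $G(T)$. The proof below uses none of these and depends on no outside result.

We do keep the framework of the earlier papers. The use of $4$-cycles and $6$-cycles goes back to~\cite{GR,Feng}, and the permutations of $T$ that an automorphism induces at the vertices appear in~\cite{GdM} and, for Coxeter groups, in~\cite{White}. The simplification comes from two steps. Lemma~\ref{Lemma:Open} treats at once all pairs of adjacent edges of $G(T)$ that lie in no triangle, whereas the corresponding lemma of~\cite{GdM} also excludes pairs on a $4$-cycle. Lemma~\ref{Lemma:Spread} then shows that a failure in a single triangle spreads over all of $G(T)$ and forces it to be complete.

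Section~\ref{Section:Prelim} sets up the notation and two elementary facts. Theorem~\ref{Thm:Main} is proved in Section~\ref{Section:Proof}.

\section{Cayley graphs generated by transpositions}\label{Section:Prelim}
From now on $G=G(T)$ and $\Gamma=\Cay(S_n,T)$. We do not distinguish between elements of $T$ and edges of $G$, and we compose permutations from right to left. The edge $\{\sigma,t\sigma\}$ of $\Gamma$ is said to have \emph{label} $t$.

\subsection{Preliminaries on automorphisms}
An automorphism $\Phi$ of $\Gamma$ maps the edges at $\sigma$ bijectively to the edges at $\Phi(\sigma)$. Hence for each $\sigma\in S_n$ there is a permutation $f_\sigma$ of $T$ such that
\[
\Phi(t\sigma)=f_\sigma(t)\,\Phi(\sigma)\qquad\text{for all }t\in T.
\]
Both $f_\sigma(b)$ and $f_{b\sigma}(b)$ are the label of the image of the edge $\{\sigma,b\sigma\}$, so
\begin{equation}\label{Eq:Edge}
f_{b\sigma}(b)=f_\sigma(b).
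\end{equation}

\begin{lemma}\label{Lemma:Constant}
If $f_{b\sigma}=f_\sigma$ for all $b\in T$ and $\sigma\in S_n$, then $\Phi\in R(S_n)\rtimes\Aut(S_n,T)$.
\end{lemma}
\begin{proof}
As $\Gamma$ is connected, all $f_\sigma$ equal one permutation $f$. Put $\alpha(\sigma)=\Phi(\sigma)\Phi(\id)^{-1}$. Induction on $k$ gives $\alpha(t_1\cdots t_k)=f(t_1)\cdots f(t_k)$ for $t_1,\ldots,t_k\in T$. Thus the bijection $\alpha$ is a homomorphism with $\alpha(T)=T$, and $\Phi=\rho_{\Phi(\id)}\circ\alpha$.
\end{proof}

\subsection{Preliminaries on pairs of transpositions}
Two distinct edges $a,b$ of $G$ are either \emph{disjoint} or \emph{adjacent}. If they are adjacent, say $a=(i\,j)$ and $b=(i\,k)$, then $aba=bab=(j\,k)$. We call the pair \emph{closed} if $(j\,k)\in T$ and \emph{open} otherwise. So every pair has one of three \emph{types}: disjoint, closed or open.

The type can be read off from $\Gamma$. This is known~\cite{Gan15,GdM}, and we include the proof.

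\begin{lemma}\label{Lemma:Common}
Let $a,b\in T$ be distinct and let $\sigma\in S_n$. Apart from $\sigma$, the vertices $a\sigma$ and $b\sigma$ have no common neighbor if $a,b$ is open, exactly one, namely $ab\sigma=ba\sigma$, if $a,b$ is disjoint, and exactly two, namely $ab\sigma$ and $ba\sigma$, if $a,b$ is closed.
\end{lemma}
\begin{proof}
Common neighbors $sa\sigma=tb\sigma$ correspond to factorizations $ba=ts$ with $s,t\in T$, and $(t,s)=(b,a)$ gives $\sigma$. If $a$ and $b$ are disjoint, the only other factorization of $ba$ into two transpositions is $(t,s)=(a,b)$. If they are adjacent, the $3$-cycle $ba$ has exactly two others, $(t,s)=(a,c)$ and $(t,s)=(c,b)$ with $c=aba$. These give $ab\sigma$ and $ba\sigma$ when $c\in T$, and nothing otherwise.
\end{proof}

\section{Proof of main theorem}\label{Section:Proof}
Assume that $G$ is neither complete nor a $4$-cycle, and fix $\Phi\in\Aut(\Gamma)$. By Lemma~\ref{Lemma:Constant}, we have to show that $f_{b\sigma}(a)=f_\sigma(a)$ for all $a,b\in T$ and $\sigma\in S_n$. We begin with what Lemma~\ref{Lemma:Common} says about this; part~(b) is a form of the observations on commuting pairs and triangles in~\cite[Section~3]{GdM}.

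\begin{lemma}\label{Lemma:Local}
Let $\sigma\in S_n$, let $a,b\in T$ be distinct, and put $a'=f_\sigma(a)$ and $b'=f_\sigma(b)$.
\begin{itemize}
\item[\textup{(a)}] The pairs $a,b$ and $a',b'$ have the same type.
\item[\textup{(b)}] If $a,b$ is disjoint, then $f_{b\sigma}(a)=a'$. If $a,b$ is closed, then either $f_{b\sigma}(a)=a'$, or both $f_{b\sigma}(a)$ and $f_{a\sigma}(b)$ equal the third edge of the triangle containing $a'$ and $b'$.
\end{itemize}
\end{lemma}
\begin{proof}
The common neighbors of $a\sigma$ and $b\sigma$ are mapped bijectively to those of $a'\Phi(\sigma)$ and $b'\Phi(\sigma)$. Counting them with Lemma~\ref{Lemma:Common} gives (a). If $a,b$ is not open, that lemma also shows that $\Phi$ maps $\{ab\sigma,ba\sigma\}$ onto $\{a'b'\Phi(\sigma),b'a'\Phi(\sigma)\}$. In other words,
\[
\{f_{b\sigma}(a)\,b',\ f_{a\sigma}(b)\,a'\}=\{a'b',\ b'a'\}.
\]
So either $f_{b\sigma}(a)=a'$, or else $a'b'\neq b'a'$ and $f_{b\sigma}(a)=b'a'b'=a'b'a'=f_{a\sigma}(b)$.
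\end{proof}

Open pairs lie behind no $4$-cycle of $\Gamma$, so for them we use a $6$-cycle. This is the one place where we need that $G$ is not a $4$-cycle.

\begin{lemma}\label{Lemma:Open}
If $a,b$ is an open pair, then $f_{b\sigma}(a)=f_\sigma(a)$ for every $\sigma\in S_n$.
\end{lemma}
\begin{proof}
Since $(ab)^3=\id$, the vertices $\sigma_0=a\sigma$, $\sigma_1=\sigma$, $\sigma_2=b\sigma$, $\sigma_3=ab\sigma,\ldots$ form a $6$-cycle whose labels alternate between $a$ and $b$. Take indices modulo $6$, and let $t_i$ be the label of the edge $\{\Phi(\sigma_{i-1}),\Phi(\sigma_i)\}$. Then $t_1=f_\sigma(a)$ and $t_3=f_{b\sigma}(a)$, so our goal is $t_1=t_3$. For every $i$ the following hold.
\begin{itemize}
\item[(i)] $t_it_{i+1}t_{i+2}=t_{i+5}t_{i+4}t_{i+3}$.
\item[(ii)] The pair $t_i,t_{i+1}$ is open.
\item[(iii)] The edges $t_{i-1}$ and $t_{i+1}$ are adjacent to equally many edges of $G$, and an edge of $G$ that is disjoint from $t_i$ is adjacent to both of them or to neither.
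\end{itemize}
Indeed, (i) says that the image of the cycle closes up, and (ii) holds because $\{t_i,t_{i+1}\}=f_{\sigma_i}(\{a,b\})$. For (iii), note that the permutation $f_{\sigma_i}f_{\sigma_{i-1}}^{-1}$ of $T$ maps $t_{i-1}$ to $t_{i+1}$, and that by Lemma~\ref{Lemma:Local} it preserves adjacency and fixes every edge disjoint from $t_i$.

Let $v_i$ be the common vertex of $t_i$ and $t_{i+1}$. There are two cases.

\begin{itemize}
\item[I.] \emph{All $v_i$ are the same vertex $v$.} Write $t_i=(v\,u_i)$, so that $u_i\neq u_{i+1}$. Evaluating $t_1t_2t_3=t_6t_5t_4$ at $v$ gives $t_1(u_3)=t_6(u_4)$. The left side is $u_3$ or $v$, and the right side is $u_4$ or $v$. Hence $t_1(u_3)=v$, that is, $t_1=t_3$.

\item[II.] \emph{The $v_i$ are not all the same.} We derive a contradiction from (i)--(iii), so we may shift the indices and assume $v_1\neq v_2$. By (ii), the edges $t_1,t_2,t_3$ do not form a triangle, so they form a path. After renaming the vertices,
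\[
t_1=(1\,2),\qquad t_2=(2\,3),\qquad t_3=(3\,4),\qquad\text{and}\qquad (1\,3),(2\,4)\notin T.
\]
By (i), $t_6t_5t_4=(1\,2\,3\,4)$. The three edges $t_4,t_5,t_6$ must therefore connect the four vertices of $X=\{1,2,3,4\}$, so they are distinct and lie inside $X$. As $t_4$ is adjacent to $(3\,4)$ and $t_6$ is adjacent to $(1\,2)$, this leaves only
\[
\{t_4,t_6\}=\{(1\,4),(2\,3)\}.
\]
In particular, $X$ induces a $4$-cycle in $G$.

An edge from $1$ or $4$ to a vertex outside $X$ would be disjoint from $t_2$ and adjacent to exactly one of $t_1,t_3$, contrary to (iii). So $(1\,4)$ is adjacent to just two edges of $G$. By (iii) with $i=5$, the same is true of $(2\,3)$. Thus no edge leaves $X$, and the connected graph $G$ is a $4$-cycle, a contradiction.\qedhere
\end{itemize}
\end{proof}

It remains to rule out the second alternative for closed pairs in Lemma~\ref{Lemma:Local}(b). Fix $\sigma\in S_n$ and write $t'=f_\sigma(t)$ for $t\in T$. Say that $b$ \emph{displaces} $a$ if $f_{b\sigma}(a)\neq a'$. By \eqref{Eq:Edge} and Lemmas~\ref{Lemma:Local} and~\ref{Lemma:Open},
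\begin{equation}\label{Eq:Displace}
\text{if $b$ displaces $a$, then $a,b$ is a closed pair and $a$ displaces $b$.}
\end{equation}

\begin{lemma}\label{Lemma:Spread}
If $b$ displaces some edge, then it displaces every edge adjacent to $b$.
\end{lemma}
\begin{proof}
Let $b$ displace $a$, and put $z=f_{b\sigma}(a)$. By \eqref{Eq:Displace} and Lemma~\ref{Lemma:Local}(b), the edges $a',b',z$ form a triangle. Suppose that $e$ is adjacent to $b$ and that $f_{b\sigma}(e)=e'$. Then $e\neq a$, so $e'\neq a'$ and $e'\neq z$, because $f_\sigma$ and $f_{b\sigma}$ are injective. Thus $e'$ is adjacent to $b'$ but is not an edge of the triangle, and hence it is adjacent to exactly one of $a'$ and $z$. But the pairs $e',a'$ and $e',z$ are the images of $e,a$ under $f_\sigma$ and $f_{b\sigma}$, so they have the same type by Lemma~\ref{Lemma:Local}(a). This is a contradiction.
\end{proof}

We can now finish the proof. Let $D$ be the set of edges that displace some edge, and suppose that $D\neq\emptyset$. By Lemma~\ref{Lemma:Spread} and \eqref{Eq:Displace}, if $b\in D$ and $e$ is adjacent to $b$, then the pair $e,b$ is closed and $e\in D$. Since $G$ is connected, it follows that $D=T$ and that $G$ has no open pair. However, $G$ is connected and not complete, so it has two vertices at distance two, and a shortest path between them is an open pair.

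Hence $D=\emptyset$, which means that $f_{b\sigma}=f_\sigma$ for all $b\in T$. As $\sigma$ was arbitrary, Lemma~\ref{Lemma:Constant} gives $\Phi\in R(S_n)\rtimes\Aut(S_n,T)$, and Theorem~\ref{Thm:Main} is proved.\qed

\end{document}
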